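\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CQ}{\mathcal{Q}}

\title[Kakutani equivalence above linear complexity]{Kakutani equivalence just above the linear complexity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, under any superlinear bound on complexity, Kakutani equivalence of the ergodic measures on a single minimal subshift can be at least as complicated as isomorphism of arbitrary measure preserving systems. More precisely, if $p_n/n\to\infty$, then there is a binary Toeplitz subshift of complexity $o(p_n)$, with exactly one loosely Bernoulli ergodic measure, such that isomorphism of the measure preserving actions of any countable amenable group reduces continuously to Kakutani equivalence of its ergodic measures. In particular, Kakutani equivalence on this subshift has continuum many classes, is complete analytic, and is not classifiable by countable structures.
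\end{abstract}

\maketitle

\section{Complexity and the classification of invariant measures}

\subsection{Constraints imposed by low complexity}
Let $P_X(n)$ be the number of words of length $n$ in an infinite minimal subshift $X$. The condition $\liminf P_X(n)/n<\infty$ leaves little room for the ergodic theory of $X$. There are only finitely many ergodic measures, by a theorem of Boshernitzan~\cite{Bos}, and none of them is mixing~\cite{Fer,Creutz}. By an argument of Ferenczi~\cite{Fer} (see the Appendix of~\cite{CJKS} for the $\liminf$ version), they all have finite rank. Hence they are loosely Bernoulli and lie in one Kakutani class.

Each of these conclusions fails under any superlinear bound. Cyr and Kra~\cite{CK} obtained uncountably many ergodic measures, Cecchi Bernales and Donoso~\cite{CD} obtained every metrizable Choquet simplex of invariant measures, and Creutz~\cite{Creutz} obtained a mixing measure. For Kakutani equivalence, Cyr, Johnson, Kra, and \c{S}ahin~\cite[Theorem 1.1]{CJKS} proved the following: if $(p_n)$ is non-decreasing, superlinear, and subexponential, then some minimal subshift with $\liminf P_X(n)/p_n=0$ carries one ergodic measure that is loosely Bernoulli and another that is not. Their theorem exhibits two Kakutani classes, and it bounds the complexity along a sparse sequence of lengths. We ask how complicated Kakutani equivalence can be when the bound is imposed at all large lengths.

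\subsection{Kakutani equivalence and isomorphism}
Two ergodic systems are Kakutani equivalent if they have isomorphic induced transformations. Feldman~\cite{Fel} found the first zero entropy system that is not equivalent to a rotation, and Katok~\cite{Kat} and Ornstein, Rudolph, and Weiss~\cite{ORW} found uncountably many classes of zero entropy systems.

Descriptive set theory gives finer ways to measure an equivalence relation than counting its classes. Isomorphism of ergodic transformations is not classifiable by countable structures, by work of Hjorth~\cite{Hj} (see also~\cite{FW}), and it is complete analytic, by work of Foreman, Rudolph, and Weiss~\cite{FRW}. Gerber and Kunde~\cite{GK} proved that Kakutani equivalence, on the space of all ergodic transformations, is also complete analytic. As Foreman~\cite{For} points out, their proof does not locate it in the hierarchy of equivalence relations under Borel reducibility. The problem list~\cite[Section 1.4]{Open} asks where it lies, and specifically whether it is reducible to an action of $S_\infty$, that is, classifiable by countable structures.

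\subsection{Complexity and unclassifiability}
Our main result is that the whole isomorphism problem is present in the Kakutani equivalence relation of one subshift of barely superlinear complexity. We write $\CC=\{0,1\}^\N$ for the Cantor set, and $\CM$ and $\CM_e$ for sets of invariant and of ergodic probability measures. For a countable group $\Gamma$, the space $\CM(\CC^\Gamma,\Gamma)$ of shift invariant measures contains a copy of every measure preserving action of $\Gamma$ on a standard probability space, ergodic or not. The remaining terms are defined in Section~\ref{sec:background}.

\begin{theorem}\label{thm:main}
Let $(p_n)_{n\in\N}$ be a sequence of positive numbers with $p_n/n\to\infty$. There is a zero entropy Toeplitz (hence minimal) subshift $X\subset\{0,1\}^\Z$ with
\begin{equation}\label{eq:small}
\lim_{n\to\infty}\frac{P_X(n)}{p_n}=0
\end{equation}
and the following properties.
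\begin{enumerate}[label=(\roman*)]
\item Exactly one ergodic measure on $X$ is loosely Bernoulli.
\item Two ergodic measures on $X$ are Kakutani equivalent if and only if they are isomorphic.
\item For every countable amenable group $\Gamma$, there is a continuous map $\Psi\colon\CM(\CC^\Gamma,\Gamma)\to\CM_e(X,\sigma)$ such that $\eta$ and $\eta'$ define isomorphic actions of $\Gamma$ if and only if $\Psi(\eta)$ and $\Psi(\eta')$ are Kakutani equivalent.
\item Kakutani equivalence on $\CM_e(X,\sigma)$ has continuum many classes, is complete analytic, and is not classifiable by countable structures.
\end{enumerate}
\end{theorem}

The growth hypothesis is optimal, since an infinite minimal subshift with $\liminf P_X(n)/n<\infty$ has only one Kakutani class. To our knowledge, part (iii) and the last assertion of (iv) are new even for Kakutani equivalence of arbitrary ergodic transformations, with no bound on complexity. The latter answers the question about $S_\infty$ in~\cite{Open} in the negative. We do not know whether Kakutani equivalence of arbitrary ergodic transformations is in turn reducible to isomorphism.

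Theorem~\ref{thm:main} comes from a realization theorem, which describes all invariant measures of the subshift and says exactly which ergodic ones are equivalent.

\begin{theorem}\label{thm:realize}
Let $(p_n)_{n\in\N}$ be as above. Let a countable amenable group $G$ act by homeomorphisms on a nonempty compact metrizable zero dimensional space $Y$. Let $Y^+$ be either $Y$ or $Y\sqcup\{*\}$, where $*$ is an isolated fixed point. There are a zero entropy Toeplitz subshift $X\subset\{0,1\}^\Z$ satisfying~\eqref{eq:small} and an affine homeomorphism $\nu\mapsto\widehat\nu$ from $\CM(Y^+,G)$ onto $\CM(X,\sigma)$ such that:
\begin{enumerate}[label=(\alph*)]
\item If $*\in Y^+$, then $\widehat{\delta_*}$ is loosely Bernoulli. If $\nu\in\CM_e(Y,G)$, then $\widehat\nu$ is not loosely Bernoulli.
\item For $\nu,\nu'\in\CM_e(Y,G)$, the following are equivalent:
\begin{itemize}
\item the actions of $G$ on $(Y,\nu)$ and $(Y,\nu')$ are isomorphic;
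\item $(X,\sigma,\widehat\nu)$ and $(X,\sigma,\widehat{\nu'})$ are isomorphic;
\item $(X,\sigma,\widehat\nu)$ and $(X,\sigma,\widehat{\nu'})$ are Kakutani equivalent.
\end{itemize}
\end{enumerate}
\end{theorem}

The case in which $Y$ is a point and $*\in Y^+$ already gives the theorem of~\cite{CJKS}, with a limit in place of the $\liminf$. Omitting $*$ gives a uniquely ergodic example that is not loosely Bernoulli. Another choice of action strengthens~\cite[Theorem 1.4]{CD}:

\begin{corollary}\label{cor:simplex}
Let $(p_n)_{n\in\N}$ be as above and let $K$ be a nonempty metrizable Choquet simplex. There is a Toeplitz subshift $X\subset\{0,1\}^\Z$ satisfying~\eqref{eq:small} such that $\CM(X,\sigma)$ is affinely homeomorphic to $K$, no ergodic measure on $X$ is loosely Bernoulli, and no two distinct ergodic measures on $X$ are Kakutani equivalent.
\end{corollary}

The measures $\widehat\nu$ are skew products with fiber $(Y,\nu)$ over a version of Feldman's example, and the fiber moves so slowly that it adds almost nothing to the complexity. Every point lies in a nested sequence of Feldman words. The main step is to show that a Kakutani equivalence preserves the types of all but finitely many of these words. As the cocycle depends only on the types, the action on the fiber can then be recovered.

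Several ingredients are borrowed. The patterns in Section~\ref{sec:feldman} and the estimate in Lemma~\ref{lem:feldman} are variants of those of Feldman~\cite{Fel}, and the use of one extra word at each stage to carry a loosely Bernoulli measure is from~\cite{CJKS}. Approximating a Kakutani equivalence by a code and testing it on Feldman's patterns is a method of~\cite{ORW}, also used in~\cite{GK}. Making words very long compared with their number, in order to control the complexity at all lengths, is as in~\cite{CD}. Skew products of our kind are known as Rokhlin extensions, and the principle that an ergodic cocycle transfers invariant measures and joinings between the fiber and the extension appears in~\cite{LL,LMN,DL}. Our proof of the instance we need (Proposition~\ref{prop:product}) adapts the F\o lner averaging of Kaimanovich and Vershik~\cite{KV} and Rosenblatt~\cite{Ros}.

\subsection{Guide to the paper}
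Section~\ref{sec:background} fixes notation and states the results that we quote. The subshift is built in Section~\ref{sec:construction}, its invariant measures are identified in Section~\ref{sec:measures}, and they are classified up to Kakutani equivalence in Section~\ref{sec:kakutani}. In Section~\ref{sec:proofs} we count words and deduce the three statements above. The Appendix contains an elementary lemma that lets us treat nonergodic actions.

\section{Background}\label{sec:background}

\subsection{Symbolic systems and complexity}
A \emph{subshift} over a finite alphabet $\CA$ is a closed subset $X\subset\CA^\Z$ that is invariant under the shift $(\sigma x)_n=x_{n+1}$. A \emph{subword} always consists of consecutive symbols, $|u|$ is the length of the word $u$, and $P_X(n)$ counts the subwords of length $n$ of points of $X$. A sequence $x$ is \emph{Toeplitz} if for every $i$ there is $L\ge1$ such that $x_{i+jL}=x_i$ for all $j\in\Z$. A \emph{Toeplitz subshift} is the orbit closure of such a sequence.

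For integers $q_k\geq2$, the \emph{odometer} is the space $O=\prod_{k\geq0}\{0,\dots,q_k-1\}$ with the map $R$ that adds $1$ to the initial digit and carries to the right. Its only invariant probability measure is the product $\lambda$ of the uniform measures.

\subsection{Kakutani equivalence and loosely Bernoulli}
A \emph{system} $(Z,S,\mu)$ is an invertible measure preserving transformation of a standard probability space. If $\mu(A)>0$, then $S_A$ denotes the first return map to $A$, with the normalized restriction of $\mu$. A \emph{Kakutani equivalence} between ergodic systems $(Z,S,\mu)$ and $(Z',S',\mu')$ is an isomorphism $\Phi\colon A\to A'$ between some $S_A$ and some $S'_{A'}$. We do not require $\mu(A)=\mu'(A')$. That requirement defines even Kakutani equivalence, which lies between isomorphism and Kakutani equivalence, so our results hold for it too.

We use the loosely Bernoulli property only through the following characterization.

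\begin{theorem}[\cite{Kat,ORW}]\label{thm:LB}
Fix an odometer $(O,R,\lambda)$. An aperiodic ergodic system of zero entropy is loosely Bernoulli if and only if it is Kakutani equivalent to $(O,R,\lambda)$.
\end{theorem}

A \emph{match} between words $u$ and $u'$ is a sequence of pairs $(s,s')$, strictly increasing in both coordinates, with $u_s=u'_{s'}$. Let $\ell(u,u')$ be the largest number of pairs in a match. Feldman's distance is then $\overline f(u,u')=1-2\ell(u,u')/(|u|+|u'|)$.

\subsection{Group actions and reductions}
If a countable group $G$ acts by homeomorphisms on a compact metrizable space $Y$, then $\CM(Y,G)$ is the set of invariant Borel probability measures, with the weak* topology. Its extreme points form the set $\CM_e(Y,G)$ of ergodic measures. Two invariant measures are \emph{isomorphic} if the measure preserving actions they define are isomorphic.

Let $E$ and $E'$ be equivalence relations on Polish spaces. A \emph{reduction} of $E$ to $E'$ is a Borel map $\Psi$ such that $x\mathrel{E}y$ if and only if $\Psi(x)\mathrel{E'}\Psi(y)$. A relation is \emph{classifiable by countable structures} if it reduces to isomorphism of the countable structures in some countable language. It is \emph{complete analytic} if it is analytic as a set of pairs and every analytic subset of a Polish space is its preimage under a Borel map.

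\begin{theorem}[\cite{Hj,FRW}]\label{thm:anti}
On the space of ergodic Lebesgue measure preserving transformations of $[0,1]$, with the weak topology, isomorphism is not classifiable by countable structures and is complete analytic.
\end{theorem}

\section{The construction}\label{sec:construction}

In Sections~\ref{sec:construction}--\ref{sec:kakutani}, we fix $G$, $Y$, and $Y^+$ as in Theorem~\ref{thm:realize}, and a metric on $Y$. We may assume that $G$ is infinite, by replacing it with $G\times\Z$ and letting $\Z$ act trivially. We work over a large alphabet, and pass to two letters in Section~\ref{sec:proofs}.

\subsection{F\o lner sets and partitions}
Enumerate $G=\{s_0,s_1,\dots\}$. Since $G$ is infinite and amenable, we can inductively choose sets $F_k=\{g_{k,1},\dots,g_{k,n_k}\}\subset G$ of cardinality $n_k$ such that
\begin{equation}\label{eq:folner}
n_k\geq2^{k+5}\qquad\text{and}\qquad |sF_k\,\triangle\, F_k|\leq2^{-k}n_k\quad\text{for }s\in H_k\cup\{s_0,\dots,s_k\},
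\end{equation}
where $H_0=\{1_G\}$ and $H_k=F_0F_1\cdots F_{k-1}$. Next choose finite partitions $\CQ_k$ of $Y$ into nonempty clopen sets such that
\begin{equation}\label{eq:diam}
\operatorname{diam}(hQ)\leq2^{-k}\quad\text{for }h\in H_k\text{ and }Q\in\CQ_k,
\end{equation}
and such that, for $g\in F_k$ and $Q\in\CQ_{k+1}$, the set $gQ$ lies in a single element of $\CQ_k$. We denote that element by $\CQ_k(gQ)$. Likewise, $\CQ_k(y)$ is the element containing the point $y$.

Let $V_k=\{1,\dots,n_k\}\times\CQ_k$, with an extra element $*$ adjoined if $*\in Y^+$. Put
$$
m_k=|V_k|\qquad\text{and}\qquad r_k=m_k+m_{k+1}.
$$
Having fixed all of these, we take any integers $N_k$ such that
\begin{equation}\label{eq:Nk}
n_k^2\text{ divides }N_k\qquad\text{and}\qquad N_k\geq r_k,
\end{equation}
and we set $q_k=N_k^{n_{k+1}+1}$, $L_0=1$, and $L_{k+1}=q_kL_k$. Nothing more is required of the $N_k$ until Section~\ref{sec:proofs}.

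\subsection{Feldman words}\label{sec:feldman}
For $1\leq i\leq n_{k+1}$ and $0\leq d<q_k$, define
$$
\tau_k(i,d)=1+\bigl(\lfloor d/N_k^i\rfloor \bmod n_k\bigr)\in\{1,\dots,n_k\}.
$$
For fixed $i$, each value is taken exactly $q_k/n_k$ times. Let $a_{0,i}$ be the letter $i$, for $1\le i\le n_0$, and for $1\leq i\leq n_{k+1}$ let
\begin{equation}\label{eq:feldman}
a_{k+1,i}=a_{k,\tau_k(i,0)}\cdots a_{k,\tau_k(i,q_k-1)}
=\Bigl(a_{k,1}^{N_k^i}\,a_{k,2}^{N_k^i}\cdots a_{k,n_k}^{N_k^i}\Bigr)^{q_k/(n_kN_k^i)}.
\end{equation}
Thus $|a_{k,i}|=L_k$. We call each displayed copy of $a_{k,j}^{N_k^i}$ a \emph{run of type $j$}.

\subsection{Decorated Feldman words}
We now define words $w_k(v)$ of length $L_k$, for $v\in V_k$, and call them \emph{$k$-words}. The alphabet is $V_0$, and $w_0(v)=v$. Enumerate $V_k=\{v_{k,1},\dots,v_{k,m_k}\}$ and abbreviate $u_{k,t}=w_k(v_{k,t})$.

For $v=v_{k+1,t}$, the word $w_{k+1}(v)$ is a concatenation of $q_k$ many $k$-words, occupying \emph{slots} numbered $0,\dots,q_k-1$. The first $r_k$ slots form the \emph{header}
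$$
\underbrace{u_{k,1}u_{k,2}\cdots u_{k,m_k}}_{\text{marker}}\ \underbrace{u_{k,1}^{\,t}\,u_{k,2}^{\,m_{k+1}-t}}_{\text{tag}}.
$$
The other slots form the \emph{body}. For $d\geq r_k$, slot $d$ contains
\begin{equation}\label{eq:body}
\begin{cases}
w_k\bigl(j,\CQ_k(g_{k,j}Q)\bigr),\text{ where }j=\tau_k(i,d),&\text{if }v=(i,Q),\\
w_k(*),&\text{if }v=*.
\end{cases}
\end{equation}
Because of the tags, it follows by induction that $v\mapsto w_k(v)$ is injective for every $k$.

\subsection{The subshift}
Let $X$ be the set of $x\in V_0^\Z$ that can be decomposed, for every $k$, as a bi-infinite concatenation of $k$-words. This set is closed and shift invariant.

\begin{prop}\label{prop:minimal}
The set $X$ is a minimal Toeplitz subshift. For every $x\in X$ and every $k$, the decomposition of $x$ into $k$-words is unique.
\end{prop}

\begin{proof}
Slot $1$ of every $(k+1)$-word contains $u_{k,2}$. So if we place $u_{k,2}$ with its first letter at $-(L_0+\dots+L_{k-1})$, then these words extend one another and define a point of $X$. In this point, every coordinate covered by $u_{k,2}$ repeats with period $L_{k+1}$. Hence $X$ contains a Toeplitz sequence.

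Let $u$ be a subword of a point of $X$, and take $k$ with $|u|\leq L_k$. All $(k+1)$-words begin with $u_{k,1}$, so $u$ is a subword of $wu_{k,1}$ for some $(k+1)$-word $w$. The header of each $(k+2)$-word contains $w$ followed by another $(k+1)$-word, and therefore contains $u$. Thus $u$ occurs in every point of $X$, and $X$ is minimal.

Uniqueness is trivial for $k=0$. Assume it for $k$, and consider a decomposition of $x$ into $(k+1)$-words. It suffices to show that, in the sequence of $k$-words of $x$, the string $u_{k,1}\cdots u_{k,m_k}$ occurs only as a marker of this decomposition. An occurrence that shares a slot with a marker coincides with that marker, since the words $u_{k,t}$ are distinct. Any other occurrence lies in the tag and body of one $(k+1)$-word. As $m_k\leq N_k$, it then involves at most two distinct $k$-words from the tag and at most two from the body. This is impossible because $m_k>4$.
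\end{proof}

For $x\in X$, let the $k$-word covering the origin be $w_k(v_k(x))$, and let it begin at $-t_k(x)$. We can write
\begin{equation}\label{eq:tk}
t_k=\sum_{l<k}d_lL_l,\qquad 0\le d_l<q_l,
\end{equation}
where $d_l=d_l(x)$ is the slot of $w_{l+1}(v_{l+1}(x))$ that covers the origin. The finitely many level sets of $t_k$ are closed, so $t_k$ is continuous. Thus $x\mapsto d(x)=(d_l(x))_{l\ge0}$ is a factor map from $X$ onto the odometer $(O,R)$ defined by $(q_k)$.

\section{Invariant measures}\label{sec:measures}

\subsection{A skew product over Feldman's example}
Let
$$
O^\circ=\{d\in O\colon r_k\leq d_k\leq q_k-2\text{ for all large }k\}.
$$
This set is $R$-invariant. Since $(r_k+1)/q_k\leq 2/N_k$ is summable, $\lambda(O^\circ)=1$. For $d\in O^\circ$ and $t_k$ as in~\eqref{eq:tk}, the intervals $[-t_k,L_k-t_k)$ increase to $\Z$.

Let $B$ be the set of pairs $b=(d,\omega)\in O^\circ\times\prod_k\{1,\dots,n_k\}$ such that
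\begin{equation}\label{eq:types}
\omega_k=\tau_k(\omega_{k+1},d_k)\quad\text{for all }k\geq0.
\end{equation}
We call the numbers $\omega_k=\omega_k(b)$ the \emph{types} of $b$, and we write $b\sim b'$ if $\omega_k(b)=\omega_k(b')$ for all large $k$. By~\eqref{eq:types}, the digits and any tail of $\omega$ determine all of $\omega$. As $R^{\pm1}$ changes only finitely many digits of a point of $O^\circ$, we can define a Borel automorphism $T$ of $B$ by requiring that $d(Tb)=Rd(b)$ and $Tb\sim b$.

The \emph{$k$-block} of $b$ is the set of points having the same $(d_l,\omega_l)$ as $b$ for all $l\geq k$. It is the orbit segment $\{T^tb\colon -t_k\leq t<L_k-t_k\}$, so the blocks of $b$ increase to its orbit. The \emph{name} of $b$ is the sequence $(\omega_0(T^tb))_{t\in\Z}$. Comparing~\eqref{eq:feldman} with~\eqref{eq:types}, we see by induction that
\begin{equation}\label{eq:name}
\text{the name of $b$ reads $a_{k,\omega_k}$ on the interval $[-t_k,L_k-t_k)$.}
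\end{equation}

There are convenient product coordinates on $B$. Let $e_k$ be the rank of $d_k$ among the $q_k/n_k$ solutions $d$ of $\tau_k(\omega_{k+1},d)=\omega_k$, and put
$$
b_k=(\omega_k,e_k)\in B_k:=\{1,\dots,n_k\}\times\{1,\dots,q_k/n_k\}.
$$
Every element of $\prod_kB_k$ comes from exactly one solution $(d,\omega)$ of~\eqref{eq:types} with $d\in O$. Let $\beta$ be the product of the uniform measures on the sets $B_k$. Once $\omega_{k+1}$ is given, $b_k$ and $d_k$ determine each other, and so
\begin{equation}\label{eq:uniform}
\text{under $\beta$, the digit $d_k$ is uniformly distributed given $\omega_{k+1}$.}
\end{equation}
By the Borel--Cantelli Lemma, $\beta$ is therefore a probability measure on $B$. Two points are in the same $k$-block exactly when their coordinates $b_l$ agree for all $l\geq k$.

Finally, define
$$
h_k(b)=g_{0,\omega_0}\,g_{1,\omega_1}\cdots g_{k-1,\omega_{k-1}}\in H_k,
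$$
with $h_0(b)=1_G$. For $b\sim b'$, let $c(b',b)=h_k(b')h_k(b)^{-1}$, where $k$ is any index from which the types of $b$ and $b'$ agree. The value does not depend on $k$, and $c(b'',b')c(b',b)=c(b'',b)$. We stress that $c(b',b)$ is defined even if $b$ and $b'$ lie on different orbits. If $G$ acts by Borel maps on a standard Borel space $M$, let
$$
T_M\colon B\times M\to B\times M,\qquad T_M(b,y)=\bigl(Tb,c(Tb,b)y\bigr).
$$
Then $T_M^n(b,y)=(T^nb,c(T^nb,b)y)$ for all $n\in\Z$.

\subsection{Overview of the description of the invariant measures}

\begin{theorem}\label{thm:measures}
There is an affine homeomorphism $\nu\mapsto\widehat\nu$ from $\CM(Y^+,G)$ onto $\CM(X,\sigma)$ such that $(X,\sigma,\widehat\nu)$ is isomorphic to $(B\times Y,T_Y,\beta\times\nu)$ for every $\nu\in\CM(Y,G)$. If $*\in Y^+$, then $(X,\sigma,\widehat{\delta_*})$ is isomorphic to $(O,R,\lambda)$.
\end{theorem}

We deduce this from two propositions, proved in the subsections that follow. By a \emph{Borel conjugacy} we mean an equivariant Borel bijection.

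\begin{prop}\label{prop:coding}
The set $\{x\in X\colon d(x)\in O^\circ\}$ is a disjoint union of invariant Borel sets $X^Y$ and $X^*$ with the following properties. There is a Borel conjugacy $\pi\colon(B\times Y,T_Y)\to(X^Y,\sigma)$ such that $\pi(b,\cdot)$ is continuous for every $b$. If $*\in Y^+$, then $d\colon X^*\to O^\circ$ is a Borel conjugacy, and otherwise $X^*$ is empty.
\end{prop}

\begin{prop}\label{prop:product}
Let $G$ act by Borel maps on a standard Borel space $M$. The $T_M$-invariant probability measures are exactly the products $\beta\times\nu$, where $\nu$ is a $G$-invariant probability measure on $M$.
\end{prop}

Since affine bijections preserve extreme points, it follows that $\beta\times\nu$ is ergodic if and only if $\nu$ is.

\begin{proof}[Proof of Theorem~\ref{thm:measures}]
Every invariant measure on $X$ projects to $\lambda$, so it is carried by $X^Y\cup X^*$. By the two propositions, the invariant probability measures on $X^Y$ are the measures $\pi_*(\beta\times\nu)$ with $\nu\in\CM(Y,G)$. If $*\in Y^+$, then $X^*$ carries exactly one invariant probability measure $\xi$, and $\xi$ is isomorphic to $\lambda$. Therefore
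$$
\widehat\nu=\pi_*(\beta\times\nu|_Y)+\nu(\{*\})\,\xi
$$
defines an affine bijection, the last term being omitted when $Y^+=Y$. For $\varphi\in C(X)$, the function $y\mapsto\int\varphi(\pi(b,y))\,d\beta(b)$ is continuous by dominated convergence. So the bijection is continuous, and by compactness it is a homeomorphism.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:coding}: coding the skew product}
Fix $d\in O^\circ$. Call a sequence of indices $v_k\in V_k$ \emph{compatible} with $d$ if, for all large $k$, slot $d_k$ of $w_{k+1}(v_{k+1})$ contains $w_k(v_k)$. For such a sequence, the words $w_k(v_k)$ placed on the intervals $[-t_k,L_k-t_k)$ eventually extend one another, and they define a point $x\in X$. By uniqueness of decompositions, $d(x)=d$ and $v_k(x)=v_k$ for large $k$. Conversely, every $x$ with $d(x)=d$ arises from the compatible sequence $(v_k(x))$. So the points over $d$ correspond bijectively to compatible sequences, taken modulo eventual equality.

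For large $k$ we have $d_k\geq r_k$, and rule~\eqref{eq:body} applies. Hence a sequence is compatible exactly when either $v_k=*$ for all large $k$, or $v_k=(\omega_k,Q_k)$ with
\begin{equation}\label{eq:compatible}
\omega_k=\tau_k(\omega_{k+1},d_k)\qquad\text{and}\qquad g_{k,\omega_k}Q_{k+1}\subset Q_k
\end{equation}
for all large $k$. Let $X^*$ and $X^Y$ consist of the points of the first and second kind. If $*\in Y^+$, there is exactly one point of $X^*$ over each $d\in O^\circ$.

The first condition in~\eqref{eq:compatible} says that a tail of $(\omega_k)$ is the tail of the types of a unique $b\in B$ with digits $d$. The second then says that the compact sets $h_k(b)Q_k$ eventually decrease. By~\eqref{eq:diam} they shrink to a single point $y$, and so
\begin{equation}\label{eq:vk}
v_k=\bigl(\omega_k(b),\CQ_k(h_k(b)^{-1}y)\bigr)\quad\text{for all large }k.
\end{equation}
Conversely, for every $(b,y)\in B\times Y$, this formula defines a compatible sequence, because $g_{k,\omega_k}h_{k+1}(b)^{-1}y=h_k(b)^{-1}y$ and $g_{k,\omega_k}$ maps each element of $\CQ_{k+1}$ into an element of $\CQ_k$. Let $\pi(b,y)$ be the corresponding point. We have shown that $\pi$ is a bijection onto $X^Y$, and it is clearly Borel.

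For large $k$, applying $T_Y$ increases $t_k$ by one and changes neither $\omega_k(b)$ nor $h_k(b)^{-1}y$. Thus $\pi\circ T_Y=\sigma\circ\pi$. For fixed $b$, the sequence in~\eqref{eq:vk} is compatible from an index that does not depend on $y$, and each of its terms is a locally constant function of $y$. Thus $\pi(b,\cdot)$ is continuous.\qed

\subsection{Proof of Proposition~\ref{prop:product}: invariant measures are products}
A permutation $\gamma$ of $B_0\times\dots\times B_{k-1}$ acts on $B$ by changing the first $k$ coordinates, and it acts on $B\times M$ by
$$
\gamma_M(b,y)=\bigl(\gamma b,c(\gamma b,b)y\bigr).
$$
As $k$ and $\gamma$ vary, these maps form a countable group of Borel automorphisms with the same orbits as $T_M$. Consequently this group and $T_M$ have the same invariant measures. Each $\gamma$ preserves $\beta$, so if $\nu$ is $G$-invariant, then $\beta\times\nu$ is invariant by Fubini's Theorem.

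Conversely, let $\rho$ be an invariant probability measure and let $\nu$ be its marginal on $M$. The function $y_k=h_k(b)^{-1}y$ is unchanged by $\gamma_M$ whenever $\gamma$ is a permutation of $B_0\times\dots\times B_{k-1}$. Hence, for every $k$, the vector $(b_0,\dots,b_{k-1})$ is uniformly distributed under $\rho$ and is independent of $y_k$. For a Borel set $W\subset M$, put
$$
\nu_k(W)=\frac1{n_k}\sum_{g\in F_k}\rho\{gy_{k+1}\in W\}.
$$
By~\eqref{eq:folner},
\begin{equation}\label{eq:almostinv}
|\nu_k(s^{-1}W)-\nu_k(W)|\leq2^{-k}\quad\text{for }s\in H_k\cup\{s_0,\dots,s_k\}.
\end{equation}
Let $D\subset B$ be a cylinder obtained by fixing $b_0,\dots,b_{k-1}$, and let $h$ be the value of $h_k$ on $D$. On $D\times M$ we have $y=h\,g_{k,\omega_k}y_{k+1}$. The independence just noted, at level $k+1$, gives $\rho(D\times W)=\beta(D)\,\nu_k(h^{-1}W)$. Summing over cylinders and using~\eqref{eq:almostinv}, we obtain
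$$
|\rho(D\times W)-\beta(D)\nu_k(W)|\leq2^{-k}
$$
for every set $D$ that depends only on the first $k$ coordinates. The case $D=B$ shows that $\nu_k(W)\to\nu(W)$. Letting $k\to\infty$ with $D$ fixed then gives $\rho=\beta\times\nu$, and letting $k\to\infty$ in~\eqref{eq:almostinv} shows that $\nu$ is $G$-invariant.\qed

\section{Kakutani inequivalence}\label{sec:kakutani}

\subsection{Overview of the classification of the skew products}
For $\nu\in\CM_e(Y,G)$, write $\mathbf Z_\nu$ for the ergodic system $(B\times Y,T_Y,\beta\times\nu)$.

\begin{theorem}\label{thm:rigid}
Let $\nu,\nu'\in\CM_e(Y,G)$.
\begin{enumerate}[label=(\alph*)]
\item The system $\mathbf Z_\nu$ is not Kakutani equivalent to $(O,R,\lambda)$.
\item If $\nu$ and $\nu'$ are isomorphic, then $\mathbf Z_\nu$ and $\mathbf Z_{\nu'}$ are isomorphic.
\item If $\mathbf Z_\nu$ and $\mathbf Z_{\nu'}$ are Kakutani equivalent, then $\nu$ and $\nu'$ are isomorphic.
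\end{enumerate}
\end{theorem}

Again the proof rests on two propositions, whose proofs we postpone. For $b\in B$, let
$$
\Lambda_k(b)=N_k^{\omega_{k+1}(b)}L_k,
$$
which is the length of the runs in $a_{k+1,\omega_{k+1}(b)}$. The first proposition says that a point cannot appear to have period $L_k$ for much longer than the runs of its image under a Kakutani equivalence.

\begin{definition}
Let $(Z,S,\mu)$ be a system, and let $\theta_1,\theta_2,\dots$ be Borel maps from $Z$ to standard Borel spaces such that the $\sigma$-algebras they generate increase to the Borel $\sigma$-algebra of $Z$. For a real number $n>0$, a point $z$ is \emph{$(m,k,n)$-periodic} if $\theta_m(S^tz)=\theta_m(S^{t'}z)$ for all integers $t,t'\in[0,n]$ with $t\equiv t'\pmod{L_k}$.
\end{definition}

\begin{prop}\label{prop:periodic}
Let $(Z,S,\mu)$ be ergodic, with maps $\theta_m$ as above, and let $\Phi\colon A\to A'$ be a Kakutani equivalence from it to $\mathbf Z_{\nu'}$. There are $m\in\N$ and $C>0$ such that almost every $z\in A$ is $(m,k,C\Lambda_k(b'))$-periodic for only finitely many $k$, where $\Phi(z)=(b',y')$.
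\end{prop}

\begin{prop}\label{prop:types}
Let $\Phi\colon A\to A'$ be a Kakutani equivalence from $\mathbf Z_\nu$ to $\mathbf Z_{\nu'}$. For almost every $(b,y)\in A$, the point $(b',y')=\Phi(b,y)$ satisfies $b'\sim b$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
(a) On the odometer, take $\theta_m(d)=(d_0,\dots,d_{m-1})$. Every point is $(m,k,n)$-periodic for all $k\geq m$ and all $n$. So Proposition~\ref{prop:periodic} rules out a Kakutani equivalence.

(b) If $\phi$ is an isomorphism of the two actions of $G$, then $(b,y)\mapsto(b,\phi(y))$ is an isomorphism of the skew products.

(c) Let $\Phi\colon A\to A'$ be a Kakutani equivalence. After removing null sets, we may assume that the two induced maps are Borel bijections of $A$ and $A'$, that $\Phi$ is a Borel conjugacy between them, and that the conclusion of Proposition~\ref{prop:types} holds everywhere on $A$.

By ergodicity, the orbit of almost every $z=(b,y)$ meets $A$. Choose a point of $A$ on this orbit and let $(b',y')$ be its image under $\Phi$. Then $b\sim b'$, so we may set
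$$
F(z)=c(b,b')y'\in Y.
$$
A different choice replaces $(b',y')$ with $(T^nb',c(T^nb',b')y')$ for some $n$, which does not change $F(z)$. Thus $F$ is a well defined Borel map on an invariant conull set, and $F(T_Yz)=c(Tb,b)F(z)$.

It follows that $z\mapsto(b,y,F(z))$ intertwines $T_Y$ with $T_{Y\times Y}$, where $G$ acts diagonally on $Y\times Y$. By Proposition~\ref{prop:product}, this map sends $\beta\times\nu$ to $\beta\times\chi$ for some $G$-invariant measure $\chi$ on $Y\times Y$. Disintegrating over $B$, we find that for almost every $b$, the measure $\chi$ is the image of $\nu$ under $y\mapsto(y,F(b,y))$. In particular, $\chi$ is carried by the graph of a Borel map $\phi\colon Y\to Y$, and $F(b,y)=\phi(y)$ almost everywhere. Invariance of $\chi$ gives $\phi(gy)=g\phi(y)$ for all $g\in G$ and $\nu$-almost every $y$.

The same argument for $\Phi^{-1}$ gives a map $\phi'$ that is equivariant $\nu'$-almost everywhere. For almost every $(b,y)\in A$, with $(b',y')=\Phi(b,y)$, we have
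\begin{equation}\label{eq:phi}
\phi(y)=c(b,b')y'\qquad\text{and}\qquad\phi'(y')=c(b',b)y.
\end{equation}

The measure $\phi_*\nu$ is invariant and ergodic. If it differed from $\nu'$, there would be a $G$-invariant Borel set $W$ with $\nu'(W)=1$ and $\nu(\phi^{-1}W)=0$. But for almost every $(b,y)\in A$ we have $y'\in W$, and hence $\phi(y)\in W$ by~\eqref{eq:phi}. As $A$ has positive measure, this is a contradiction. So $\phi_*\nu=\nu'$, and likewise $\phi'_*\nu'=\nu$.

Finally, \eqref{eq:phi} and equivariance give $\phi'(\phi(y))=c(b,b')\phi'(y')=y$ for almost every $(b,y)\in A$. The set $\{y\colon\phi'(\phi(y))=y\}$ therefore has positive $\nu$-measure. It is invariant modulo null sets, so it is conull. By symmetry, $\phi\circ\phi'$ is the identity $\nu'$-almost everywhere. Thus $\phi$ is an isomorphism.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:periodic}: runs limit periodicity}
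We need Feldman's estimate for our parameters, in a form that applies to arbitrary subwords.

\begin{lemma}\label{lem:feldman}
Let $j\neq j'$. If $u$ is a subword of a power of $a_{k,j}$ and $u'$ is a subword of a power of $a_{k,j'}$, then
$$
\ell(u,u')\leq\tfrac18(|u|+|u'|)+L_k.
$$
\end{lemma}

\begin{proof}
Let $\varepsilon_k=\sum_{l<k}2/n_l$, which is at most $1/8$ by~\eqref{eq:folner}. We prove by induction that the inequality holds with $\varepsilon_k$ in place of $1/8$. For $k=0$, the two words have no letter in common.

Assume the claim for $k$, and let $u$ and $u'$ be subwords of powers of $a_{k+1,i}$ and $a_{k+1,i'}$, where $i>i'$. The runs in these powers have lengths $\Lambda=N_k^iL_k$ and $\Lambda'=N_k^{i'}L_k$, so $L_k/\Lambda'$ and $\Lambda'/\Lambda$ are at most $1/n_k$. The word $u$ meets at most $|u|/\Lambda+2$ runs, and $u'$ meets at most $|u'|/\Lambda'+2$ runs.

Fix a match, and group its pairs $(s,s')$ according to the run containing $s$ and the run containing $s'$. By monotonicity, each group consists of consecutive pairs, and from one group to the next at least one of the two runs advances. So there are at most $|u|/\Lambda+|u'|/\Lambda'+4$ groups, and they span disjoint intervals in $u$ and disjoint intervals in $u'$. By the inductive hypothesis, the groups whose two runs have different types contain altogether at most
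$$
\varepsilon_k(|u|+|u'|)+L_k\Bigl(\frac{|u|}{\Lambda}+\frac{|u'|}{\Lambda'}+4\Bigr)\leq\Bigl(\varepsilon_k+\frac1{n_k}\Bigr)(|u|+|u'|)+4L_k
$$
pairs.

To count the other pairs, fix a run meeting $u$, say of type $j$. Let $J$ be the interval of $u'$ spanned by the positions matched to this run. In $u'$, the runs of type $j$ occupy $\Lambda'$ of any $n_k\Lambda'$ consecutive positions, so they occupy at most $|J|/n_k+\Lambda'$ positions of $J$. The intervals $J$ belonging to different runs are disjoint. Hence the number of pairs whose two runs have the same type is at most
$$
\frac{|u'|}{n_k}+\Lambda'\Bigl(\frac{|u|}{\Lambda}+2\Bigr)\leq\frac1{n_k}(|u|+|u'|)+2\Lambda'.
$$
Since $4L_k+2\Lambda'\leq6\Lambda'\leq L_{k+1}$, adding the two bounds completes the induction.
\end{proof}

We also need to know that typical points avoid the ends of blocks and of runs. Say that $b\in B$ is \emph{$k$-central} if, with $N=N_k^{\omega_{k+1}}$,
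\begin{equation}\label{eq:central}
d_k<q_k-2N\qquad\text{and}\qquad(d_k\bmod N)<N-N/n_k.
\end{equation}
By~\eqref{eq:uniform}, this fails with probability at most $2/N_k+1/n_k$, which is summable. Therefore $\beta$-almost every $b$ is $k$-central for all large $k$.

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
We first express the name of the image point as a code. For $z\in A$ with $\Phi(z)=(b',y')$, let $f(z)$ be the part of the name of $b'$ on $[0,n)$, where $n$ is the first return time of $\Phi(z)$ to $A'$. For $z\notin A$, let $f(z)$ be the empty word. As $\Phi$ conjugates the induced maps, for almost every $z\in A$
\begin{equation}\label{eq:code}
f(z)f(Sz)f(S^2z)\cdots\ \text{ is the name of $b'$ on $[0,\infty)$.}
\end{equation}
By Kac's formula, $\kappa=\int|f|\,d\mu=\mu(A)/(\beta\times\nu')(A')$ is positive and finite. Set $C=3/\kappa$.

Next we approximate the code. Let $\delta=\kappa/36$ and choose $K\geq1$ with $\int_{\{|f|>K\}}|f|\,d\mu<\delta$. Let $f_K$ equal $f$ where $|f|\leq K$ and equal the empty word elsewhere. Since $f_K$ takes finitely many values, there are an $m$ and a Borel function $\widetilde f$ of $\theta_m$, whose values are words of length at most $K$, such that $\mu\{\widetilde f\neq f_K\}<\delta/K$. The error function
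$$
E=(|f|+|\widetilde f|)\,1_{\{f\neq\widetilde f\}}
$$
is bounded by $|f|\,1_{\{|f|>K\}}+2K\,1_{\{\widetilde f\neq f_K\}}$, and so $\int E\,d\mu<3\delta=\kappa/12$.

Fix $z\in A$ such that~\eqref{eq:code} holds, the ergodic averages of $|f|$ and $E$ at $z$ converge to their integrals, and $b'$ is $k$-central for all large $k$. Almost every $z\in A$ has these properties. Write $\Lambda=\Lambda_k(b')$. All asymptotic notation below refers to $k\to\infty$ with $z$ fixed. We have $\Lambda\to\infty$ and $L_k\leq\Lambda/N_k=o(\Lambda)$. Moreover,
\begin{equation}\label{eq:birkhoff}
\sum_{0\le t<n}|f(S^tz)|=\kappa n+o(\Lambda)\quad\text{uniformly for }0\leq n\leq C\Lambda,
\end{equation}
and
\begin{equation}\label{eq:errors}
\sum_{0\leq t\leq C\Lambda}E(S^tz)\leq\frac\Lambda4+o(\Lambda).
\end{equation}

Let $k$ be large. By~\eqref{eq:name} and the first condition in~\eqref{eq:central}, the run of $a_{k+1,\omega_{k+1}(b')}$ that covers the origin is followed by two more runs. So there are $\alpha\in[1,\Lambda]$ and $j\neq j'$ such that the name of $b'$ is a power of $a_{k,j}$ on $[\alpha,\alpha+\Lambda)$ and a power of $a_{k,j'}$ on $[\alpha+\Lambda,\alpha+2\Lambda)$. Define an interval of integers $I$ and a multiple $D$ of $L_k$ by
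$$
I=\Bigl[\Bigl\lfloor\frac{\alpha+\Lambda/4}{\kappa}\Bigr\rfloor,\Bigl\lfloor\frac{\alpha+3\Lambda/4}{\kappa}\Bigr\rfloor\Bigr),
\qquad
D=L_k\Bigl\lfloor\frac{\Lambda}{\kappa L_k}\Bigr\rfloor=\frac\Lambda\kappa+o(\Lambda).
$$
For large $k$, the intervals $I$ and $I+D$ are disjoint and lie in $[0,C\Lambda]$. Let $u$ be the concatenation of the words $f(S^tz)$ for $t\in I$, and let $u'$ be the concatenation for $t\in I+D$.

By~\eqref{eq:code} and~\eqref{eq:birkhoff}, the word $u$ occupies an interval in the name of $b'$ whose endpoints are within $o(\Lambda)$ of $\alpha+\Lambda/4$ and $\alpha+3\Lambda/4$. For $u'$, the endpoints are within $o(\Lambda)$ of $\alpha+5\Lambda/4$ and $\alpha+7\Lambda/4$. Thus both words have length $\Lambda/2+o(\Lambda)$, and for large $k$ they lie in the two runs just described. Lemma~\ref{lem:feldman} gives
\begin{equation}\label{eq:upper}
\ell(u,u')\leq\frac\Lambda8+o(\Lambda).
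\end{equation}

Now suppose that $z$ is $(m,k,C\Lambda)$-periodic. Then $\widetilde f(S^tz)=\widetilde f(S^{t+D}z)$ for all $t\in I$. If $t\in I$ and $f(S^tz)\neq f(S^{t+D}z)$, then either $f(S^tz)\neq\widetilde f(S^tz)$, or else $f(S^tz)=\widetilde f(S^{t+D}z)\neq f(S^{t+D}z)$. In both cases,
$$
|f(S^tz)|\leq E(S^tz)+E(S^{t+D}z).
$$
For every other $t\in I$, we match $f(S^tz)$ with $f(S^{t+D}z)$ letter by letter. Together with~\eqref{eq:errors}, this yields
$$
\ell(u,u')\geq|u|-\sum_{t\in I\cup(I+D)}E(S^tz)\geq\frac\Lambda4-o(\Lambda).
$$
In view of~\eqref{eq:upper}, this can happen for only finitely many $k$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:types}: the types are preserved}
On $B\times Y$, take $\theta_m(b,y)=(b_0,\dots,b_{m-1},y)$. We claim that if $k\geq m$ and $b$ is $k$-central, then $(b,y)$ is $(m,k,\Lambda_k(b)/n_k)$-periodic.

Put $N=N_k^{\omega_{k+1}(b)}$ and let $0\leq t\leq\Lambda_k(b)/n_k=(N/n_k)L_k$. Adding $t$ in the odometer increases the digit $d_k$ by at most $N/n_k$. By the second condition in~\eqref{eq:central}, this changes neither $\lfloor d_k/N\rfloor$ nor any later digit. Hence $\omega_l(T^tb)=\omega_l(b)$ for all $l\geq k$. If $t'$ lies in the same range and $t\equiv t'\pmod{L_k}$, then $T^tb$ and $T^{t'}b$ also have the same digits $d_0,\dots,d_{k-1}$. By~\eqref{eq:types}, they have the same types at every level and the same coordinates $b_0,\dots,b_{k-1}$. In particular $c(T^{t'}b,T^tb)=1_G$, so $T_Y^t(b,y)$ and $T_Y^{t'}(b,y)$ have the same coordinate in $Y$. This proves the claim.

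Let $m$ and $C$ be given by Proposition~\ref{prop:periodic}, and let $(b',y')=\Phi(b,y)$. If $\omega_{k+1}(b)>\omega_{k+1}(b')$, then by~\eqref{eq:Nk},
$$
\frac{\Lambda_k(b)}{n_k}\geq\frac{N_k}{n_k}\Lambda_k(b')\geq n_k\Lambda_k(b').
$$
If in addition $k\geq m$, $n_k\geq C$, and $b$ is $k$-central, then the claim shows that $(b,y)$ is $(m,k,C\Lambda_k(b'))$-periodic. For almost every $(b,y)\in A$, these additional conditions hold for all large $k$, while the conclusion holds for only finitely many $k$. Therefore $\omega_{k+1}(b)\leq\omega_{k+1}(b')$ for all large $k$. The same argument applied to $\Phi^{-1}$ gives the reverse inequality.\qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:realize}}\label{sec:proofs}

It remains to choose the integers $N_k$ so that the complexity is small, and then to choose the action of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Replacing $p_n$ with $\min(p_n,n^2)$, we may assume that~\eqref{eq:small} implies zero entropy. The numbers $r_k$ were fixed before any of the $N_k$. Since $p_n/n\to\infty$, we can therefore choose $N_k$ satisfying~\eqref{eq:Nk} and
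\begin{equation}\label{eq:growth}
p_n\geq(k+1)\,r_{k+1}^2\,n\quad\text{for all }n\geq N_k.
\end{equation}
Let $X$ be the resulting subshift. Fix $k\geq1$ and $n$ with $L_k\leq n<L_{k+1}$. We sort the words of length $n$ by their position relative to the decomposition into $(k+1)$-words.
\begin{enumerate}[label=(\roman*)]
\item A word that meets two $(k+1)$-words is determined by those words and the position of the boundary between them. There are at most $m_{k+1}^2n$ such words.
\item There are at most $m_{k+1}r_kL_k$ words that lie in one $(k+1)$-word and begin in its header.
\item Every other word lies in a body. By~\eqref{eq:body}, the body of a given $(k+1)$-word is a subword of a power of $W_1^NW_2^N\cdots W_{n_k}^N$, for some $k$-words $W_j$ (possibly equal) and some $N$. A word that lies within one $W_j^N$ is determined by $j$ and its starting position modulo $L_k$. A word that starts in $W_j^N$ and extends beyond it is determined by $j$ and the number of letters it takes from $W_j^N$. So the bodies contribute at most $m_{k+1}n_k(L_k+n)$ words.
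\end{enumerate}
Since $L_k\leq n$ and $n_k,m_{k+1}\leq r_k$, we obtain $P_X(n)\leq4r_k^2n$. As $n\geq L_k\geq N_{k-1}$, condition~\eqref{eq:growth} gives $P_X(n)/p_n\leq4/k$. This proves~\eqref{eq:small}.

The subshift is Toeplitz by Proposition~\ref{prop:minimal}, and Theorem~\ref{thm:measures} provides the affine homeomorphism. Every invariant measure has zero entropy and is aperiodic, since it has $(O,R,\lambda)$ as a factor. So part (a) follows from Theorems~\ref{thm:LB}, \ref{thm:measures}, and~\ref{thm:rigid}(a). Part (b) follows from Theorem~\ref{thm:measures} and Theorem~\ref{thm:rigid}(b),(c).

Finally, we pass to two letters. Replace each letter $v_{0,t}$ with the word $11\,0^t\,1\,0^{m_0+1-t}$, of length $L=m_0+4$, and let $X'\subset\{0,1\}^\Z$ consist of all shifts of the sequences so obtained from $X$. In these sequences, $11$ occurs exactly at the beginnings of the substituted words. Hence $X'$ is conjugate to the tower of constant height $L$ over $X$. It is minimal, it contains the image of a Toeplitz sequence, which is again Toeplitz, and $P_{X'}(n)\leq LP_X(n)$. Passing to the tower gives an affine homeomorphism between the sets of invariant measures. It preserves the Kakutani class of each ergodic measure, and it takes isomorphic measures to isomorphic measures. So (a) and (b) hold for $X'$ as well.
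\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be given by Theorem~\ref{thm:realize} for the shift action of $G=\Z$ on $Y=\{0,1\}^\Z$, with $Y^+=Y\sqcup\{*\}$. The ergodic measures on $X$ are $\widehat{\delta_*}$ and the measures $\widehat\nu$ with $\nu\in\CM_e(\{0,1\}^\Z,\sigma)$, so (i) and (ii) hold.

Let $\Gamma$ be a countable amenable group. The lemma in the Appendix gives a countable amenable group $G_1$, acting on a Cantor space $Y_1$, and a continuous reduction of isomorphism on $\CM(\CC^\Gamma,\Gamma)$ to isomorphism on $\CM_e(Y_1,G_1)$. Theorem~\ref{thm:realize}, applied to this action, gives a subshift $X_1\subset\{0,1\}^\Z$ and a continuous reduction of the latter relation to isomorphism on $\CM_e(X_1,\sigma)$. The composition
$$
\CM(\CC^\Gamma,\Gamma)\longrightarrow\CM_e(Y_1,G_1)\longrightarrow\CM_e(X_1,\sigma)\subset\CM_e(\{0,1\}^\Z,\sigma)\longrightarrow\CM_e(X,\sigma)
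$$
is the map $\Psi$ required in (iii). Note that $X$ does not depend on $\Gamma$.

For (iv), let $\iota\colon[0,1]\to\CC$ be the binary expansion. For an invertible Lebesgue measure preserving transformation $U$ of $[0,1]$, let $\eta_U\in\CM(\CC^\Z,\Z)$ be the distribution of $(\iota(U^nx))_{n\in\Z}$. The system defined by $\eta_U$ is isomorphic to $U$. The map $U\mapsto\eta_U$ is continuous, because the measure of a basic cylinder is the Lebesgue measure of a finite intersection of sets $U^{-n}J_n$ with $J_n$ a dyadic interval. By (iii), the map $U\mapsto\Psi(\eta_U)$ reduces isomorphism of ergodic transformations to Kakutani equivalence on $\CM_e(X,\sigma)$. The irrational rotations give continuum many classes. By (ii), Kakutani equivalence on $\CM_e(X,\sigma)$ coincides with isomorphism, and so it is analytic. The remaining assertions now follow from Theorem~\ref{thm:anti}.
\end{proof}

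For the corollary we use an action whose fixed point sets determine the measure, an idea that goes back to Vershik's totally nonfree actions~\cite{Ver}.

\begin{proof}[Proof of Corollary~\ref{cor:simplex}]
By Downarowicz~\cite{Dow}, there is a minimal homeomorphism $S$ of a Cantor space $Y$ whose simplex of invariant measures is affinely homeomorphic to $K$. Let $G$ be its topological full group, consisting of the homeomorphisms $y\mapsto S^{n(y)}y$ with $n\colon Y\to\Z$ continuous. This group is countable and has the same invariant measures as $S$. It is amenable by the theorem of Juschenko and Monod~\cite{JM}.

For a nonempty clopen set $U\subset Y$, let $g_U\in G$ act as the first return map on $U$ and as the identity elsewhere. Since $S$ has no periodic points, $g_U$ moves exactly the points of $U$. Thus $\nu(U)=\nu\{y\colon g_Uy\neq y\}$ is an isomorphism invariant of the action of $G$ on $(Y,\nu)$. The clopen sets determine $\nu$, so distinct invariant measures are never isomorphic. Now apply Theorem~\ref{thm:realize} with $Y^+=Y$.
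\end{proof}

\section*{Appendix: From arbitrary actions to ergodic actions}

Theorem~\ref{thm:realize}(b) concerns ergodic actions, whereas Theorem~\ref{thm:main}(iii) allows all actions. We bridge the gap by enlarging the group. The tool is the Hewitt--Savage zero-one law~\cite{HS}: for a product measure $\eta^\N$, every measurable set that is invariant under the finitely supported permutations of the coordinates has measure $0$ or $1$.

Let $\Gamma$ be a countable amenable group, and let $\Pi$ be the group of finitely supported permutations of $\N=\{1,2,\dots\}$. Since $\Pi$ is locally finite, $G_1=\Gamma\times\Pi$ is countable and amenable. It acts on $Y_1=(\CC^\Gamma)^\N$, with $\Gamma$ acting diagonally and $\Pi$ permuting the coordinates.

\begin{lemma*}
The map $\eta\mapsto\eta^\N$ is a continuous reduction of isomorphism on $\CM(\CC^\Gamma,\Gamma)$ to isomorphism on $\CM_e(Y_1,G_1)$.
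\end{lemma*}

\begin{proof}
The map is continuous, and $\eta^\N$ is invariant. It is ergodic by the Hewitt--Savage law. An isomorphism between $\eta$ and $\eta'$, applied in each coordinate, is an isomorphism between $\eta^\N$ and $(\eta')^\N$.

Conversely, let $\psi$ be an isomorphism between these two actions of $G_1$. The first coordinate of $\psi(y_1,y_2,\dots)$ is almost everywhere invariant under the elements of $\Pi$ that fix $1$. By Fubini's Theorem and the Hewitt--Savage law in the variables $y_2,y_3,\dots$, it is almost everywhere equal to $\phi(y_1)$ for some Borel map $\phi$. This map commutes with $\Gamma$ almost everywhere and sends $\eta$ to $\eta'$. The map obtained in the same way from $\psi^{-1}$ is its inverse, so $\phi$ is an isomorphism.
\end{proof}

\end{document}
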